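\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Distributing mass by progressive filling]{Distributing mass under a pointwise bound by progressive filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergqvist and Malman determined, up to the factor $3^n$, how large the integral of a function on $\R^n$ can be if the function lies below a given roof $R$ and its mass on each cube is limited by a gauge $h$. We give a short proof of their duality theorem, with the same constant. Starting from zero, we raise a function in equal steps and freeze it on a dyadic cube as soon as that cube is full. This produces one increasing sequence of functions, so no compactness argument is needed. The proof uses no property of the gauge other than monotonicity.
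\end{abstract}

\maketitle

\section{Introduction}

\subsection{A classical mass distribution result}
Let $V_n$ be Lebesgue measure on $\R^n$. By a \textit{cube} we mean a product of $n$ compact intervals of equal length. \textit{Frostman's lemma} compares two ways of measuring a compact set $E \subset \R^n$: by the mass it can carry, and by the cost of covering it. For $\beta \in (0,n)$, it says that
\begin{equation} \label{E:Frostman}
\sup_\mu \mu(E) \simeq_n \inf_{\{c_k\}_k} \sum_k V_n(c_k)^{\beta/n}.
\end{equation}
Here $\mu$ runs through the positive measures on $E$ with $\mu(c) \leq V_n(c)^{\beta/n}$ for all cubes $c$, and $\{c_k\}_k$ runs through the countable covers of $E$ by cubes. See \cite{Carleson} or \cite[Chapter 8]{Mattila}.

Bergqvist and Malman \cite{BM} found an analogue of \eqref{E:Frostman} for densities lying below a prescribed function. The purpose of this note is to show that their theorem follows from a one-line recursion and monotone convergence.

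\subsection{Primal problem}
In this note, a \textit{gauge function} is any non-decreasing function $h : [0,\infty) \to [0,\infty)$. In \cite{BM} it is assumed in addition that $h$ is continuous, that $h(0)=0$, and that $h(x)/x$ is decreasing and tends to $\infty$ as $x \to 0$. We shall need none of these conditions.

A \textit{roof function} is a measurable function $R : \R^n \to [0,\infty]$ with compact support. It may fail to be integrable, or even to be finite almost everywhere.

\begin{defn} \label{D:Class}
A measurable function $f : \R^n \to [0,\infty)$ belongs to $\FF_n(R,h)$ if
\begin{enumerate}[(i)]
\item $\int_c f \, dV_n \leq h(V_n(c))$ for all cubes $c$, and
\item $f \leq R$ almost everywhere.
\end{enumerate}
\end{defn}

The primal problem asks for the supremum of $\|f\|_1 = \int_{\R^n} f \, dV_n$ over this class.

\subsection{Dual problem}
In the dual problem one selects a countable family of cubes $\{c_k\}_k$, possibly finite or empty. One pays $h(V_n(c_k))$ for each selected cube, and the integral of $R$ for the part of space left uncovered. The optimal cost is
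\begin{equation} \label{E:Dual}
M_h(R) := \inf_{\{c_k\}_k} \Big( \sum_k h(V_n(c_k)) + \int_{\R^n \setminus \bigcup_k c_k} R \, dV_n \Big).
\end{equation}

\subsection{Duality theorem}
Let $f \in \FF_n(R,h)$. Applying (i) on each $c_k$ and (ii) outside their union, we see that $\|f\|_1$ is at most the cost of any family $\{c_k\}_k$. Hence
\begin{equation} \label{E:Easy}
\|f\|_1 \leq M_h(R), \qquad f \in \FF_n(R,h).
\end{equation}
The main theorem of \cite{BM} supplies the converse estimate. We prove it for the wider class of gauges described above.

\begin{thm}[cf.\ {\cite[Theorem 1.2]{BM}}] \label{T:Duality}
For every gauge function $h$ and every roof function $R$ on $\R^n$,
\[
\sup_{f \in \FF_n(R,h)} \|f\|_1 \;\leq\; M_h(R) \;\leq\; 3^n \sup_{f \in \FF_n(R,h)} \|f\|_1 .
\]
\end{thm}

The proof, given in Section~\ref{S:Proof}, is self-contained.

\subsubsection{Earlier arguments}
The usual proof of Frostman's lemma solves the problem down to a finite dyadic scale, by successive rescalings \cite{Mattila} or by the max-flow min-cut theorem \cite{BishopPeres}, and then takes a weak limit. Badger \cite{Badger} has recently given a treatment based on net contents instead of weak limits. These arguments produce measures. When $R$ is not integrable, a weak limit of densities below $R$ may well be singular, and this is the difficulty in Theorem~\ref{T:Duality}.

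The only earlier proof of the theorem that we know is the original one in \cite[Section 2]{BM}. For each finite scale, it truncates the roof and scales it down, generation by generation, on the cubes that carry too much mass. Every scale yields its own family of saturated cubes, called \textit{bottlenecks}. These families are then compared by means of a compactness lemma, a convergence lemma for integrals over varying sets, and a division into three cases according to the volume of the bottlenecks.

\subsubsection{Progressive filling}
We build the density from below instead, and treat all scales at once. Mass is never removed, so a cube that has become full stays full. There is thus a single growing family of bottlenecks, and outside of them the density rises all the way to the roof. The finite-scale problems, the two limiting lemmas and the case analysis all disappear.

The rule of raising all variables at the same rate, and freezing those that meet a saturated constraint, is borrowed from network theory. There it is known as \textit{progressive filling} and is used to compute max-min fair rates \cite[Section 6.5]{BG}. Reading off a cover from the saturated constraints is the primal-dual method for covering problems, as in \cite{BE}. The use of maximal dyadic cubes, and the count that gives the factor $3^n$, come from the classical proof of Frostman's lemma and also appear in \cite{BM}. Our contribution is the observation that filling with one fixed step size handles infinitely many constraints and an infinite roof directly.

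\subsection{Application to weighted polynomial approximation}
The motivation for the theorem in \cite{BM} was the \textit{splitting problem} on the unit disk $\D$ and its boundary $\T$. Let $h$ satisfy the additional conditions of \cite{BM}, and call a closed set $E \subset \T$ an \textit{$h$-Carleson set} if the lengths $\ell_k$ of its complementary arcs satisfy $\sum_k h(\ell_k) < \infty$. Suppose that $w \geq 0$ is integrable on $\T$, and that $\int_E \log w \, |dz| = -\infty$ for all such sets $E$ of positive length. Then, by \cite[Theorem 1.3]{BM}, for any $t, \epsilon > 0$ there are polynomials $p_N$ which tend to $0$ in $L^t(w\,|dz|)$, tend to $1$ locally uniformly in $\D$, and satisfy
\[
|p_N(z)| \leq \exp\Big( \epsilon \, \frac{h(1-|z|)}{1-|z|} \Big), \qquad z \in \D.
\]
This extends a theorem of Khrushchev \cite{Khrushchev} and settles a conjecture of Kriete and MacCluer \cite{KM}. The duality theorem enters that deduction only through its statement for $n=1$, in \cite[Lemma 3.1]{BM}. The proof below can therefore be substituted without further changes, and we do not repeat the deduction. The optimization problem also appears in Malman's later work \cite{Malman} on singular inner functions.

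\section{Duality theorem} \label{S:Proof}

\subsection{Dyadic system}
Fix a half-open cube $Q = \prod_{j=1}^n [a_j, a_j + L)$ containing the support of $R$. For $r \geq 0$, let $\DD_r$ be the partition of $Q$ into $2^{nr}$ half-open cubes of side $2^{-r}L$, and put $\DD = \bigcup_{r \geq 0} \DD_r$. Two members of $\DD$ are either nested or disjoint, and each is contained in only finitely many others. Hence the maximal members of any subfamily of $\DD$ are disjoint and have the same union as the subfamily.

Since the boundary of a cube is a null set, we may use members of $\DD$ in \eqref{E:Dual} in place of their closures. The family $\DD_r$ covers the support of $R$ and consists of $V_n(Q)/V_n(d)$ cubes congruent to any given $d \in \DD_r$. Therefore
\begin{equation} \label{E:Generation}
M_h(R) \leq \frac{V_n(Q)}{V_n(d)} \, h(V_n(d)), \qquad d \in \DD.
\end{equation}
In particular, $M_h(R)$ is finite.

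\subsection{An almost-solution}
The following function has all the mass we want, and it exceeds the permitted mass on dyadic cubes only slightly.

\begin{lem} \label{L:Filling}
For every $\epsilon > 0$ there is a measurable function $f$ with $0 \leq f \leq R$ such that
\begin{equation} \label{E:Upper}
\int_d f \, dV_n \leq (1+\epsilon) \, h(V_n(d)), \qquad d \in \DD,
\end{equation}
and
\begin{equation} \label{E:Lower}
\|f\|_1 \geq M_h(R).
\end{equation}
\end{lem}

\begin{proof}
If $M_h(R) = 0$, take $f = 0$. Otherwise put $\delta := \epsilon M_h(R)/V_n(Q) > 0$. By \eqref{E:Generation},
\begin{equation} \label{E:Step}
\delta \, V_n(d) \leq \epsilon \, h(V_n(d)), \qquad d \in \DD.
\end{equation}
Let $f_0 := 0$. Given $f_m$, say that $d \in \DD$ is \textit{full at time $m$} if $\int_d f_m \, dV_n \geq h(V_n(d))$, and set
\[
f_{m+1}(x) :=
\begin{cases}
f_m(x), & \text{if $x$ lies in a cube which is full at time $m$,} \\
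\min\{R(x), f_m(x) + \delta\}, & \text{otherwise.}
\end{cases}
\]
By induction, these functions are measurable and $0 \leq f_m \leq f_{m+1} \leq R$. Let $f := \lim_m f_m$.

We first check that every $f_m$ satisfies \eqref{E:Upper}. This is clear for $f_0$. Assume it for $f_m$, and let $d \in \DD$. If $d$ is full at time $m$, then $f_{m+1} = f_m$ on $d$, and the bound persists. If it is not, then \eqref{E:Step} gives
\[
\int_d f_{m+1} \, dV_n \leq \int_d f_m \, dV_n + \delta \, V_n(d) \leq (1+\epsilon) \, h(V_n(d)).
\]
By monotone convergence, $f$ satisfies \eqref{E:Upper} as well.

To prove \eqref{E:Lower}, let $\{d_k\}_k$ be the maximal cubes among those that are full at some time. They are disjoint, and since $f \geq f_m$ for all $m$, we have $\int_{d_k} f \, dV_n \geq h(V_n(d_k))$ for every $k$. A point $x$ outside $\bigcup_k d_k$ never lies in a full cube, so $f_m(x) = \min\{R(x), m\delta\}$ for all $m$, and thus $f(x) = R(x)$. Consequently,
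\[
\|f\|_1 \geq \sum_k h(V_n(d_k)) + \int_{\R^n \setminus \bigcup_k d_k} R \, dV_n \geq M_h(R). \qedhere
\]
\end{proof}

\subsection{Proof of the duality theorem}
It remains to pass from dyadic cubes to arbitrary ones.

\begin{proof}[Proof of Theorem~\ref{T:Duality}]
The first inequality is \eqref{E:Easy}. For the second, fix $\epsilon > 0$ and take $f$ from Lemma~\ref{L:Filling}. It vanishes outside $Q$ and is integrable by \eqref{E:Upper}, so we may redefine it as $0$ on the null set where it is infinite.

Let $c$ be a cube of side $\ell > 0$, and let $r \geq 0$ be the least integer with $s := 2^{-r}L \leq \ell$. Then $c$ meets at most $3^n$ members of $\DD_r$. Indeed, if $r = 0$ there is only one member, and if $r \geq 1$ then $\ell < 2s$, so that each edge of $c$ meets at most three intervals of a grid of mesh $s$. By \eqref{E:Upper} and the monotonicity of $h$,
\[
\int_c f \, dV_n \leq 3^n (1+\epsilon) \, h(s^n) \leq 3^n (1+\epsilon) \, h(V_n(c)).
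\]
Hence $3^{-n}(1+\epsilon)^{-1} f \in \FF_n(R,h)$, and \eqref{E:Lower} yields
\[
M_h(R) \leq 3^n (1+\epsilon) \sup_{g \in \FF_n(R,h)} \|g\|_1 .
\]
Letting $\epsilon \to 0$ finishes the proof.
\end{proof}

\begin{rem}
The factor $3^n$ arises only in this last step. Suppose that only cubes from $\DD$ are admitted in Definition~\ref{D:Class} and in \eqref{E:Dual}. The proofs of \eqref{E:Easy} and Lemma~\ref{L:Filling} remain valid, because the families $\DD_r$ and $\{d_k\}_k$ used to estimate $M_h(R)$ are dyadic. The dyadic primal and dual problems therefore have exactly the same value.
\end{rem}

\end{document}
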